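\documentclass[12pt]{amsart}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Ergemlidze--Molla theorem on transversal $C_k$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a spanning subgraph of the blow-up of $C_k$ with parts of size $n$.
Ergemlidze and Molla showed that if $n$ is large and each vertex has at least
$(1+1/k+\varepsilon)n/2$ neighbors in each of the two parts next to its own, then $G$ is
covered by $n$ disjoint $k$-cycles that meet every part. This is the asymptotic form of a
conjecture of H\"aggkvist. We give a short proof of their theorem. It uses a single random
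partition, followed by Hall's theorem, an edge exchange and greedy choices.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n$-blow-up} of a graph $F$ on $[k]=\{1,\dots,k\}$ is obtained by replacing each
vertex $i$ with a set $V_i$ of $n$ vertices, called a \emph{part}, and each edge $ij$ with
all the edges between $V_i$ and $V_j$. If $G$ is a spanning subgraph of this blow-up, then
$\delta^*(G)$ denotes the least of the minimum degrees of the bipartite graphs $G[V_i,V_j]$
with $ij\in E(F)$. When $F=C_k$, a \emph{transversal cycle} is a cycle of $G$ with exactly one
vertex in each part, and a \emph{transversal $C_k$-factor} is a set of $n$ vertex-disjoint
transversal cycles.

Fischer \cite{Fischer} proposed a multipartite analogue of the Hajnal--Szemer\'edi theorem,
in which $F=K_k$ and a lower bound on $\delta^*(G)$ forces a $K_k$-factor. The exact bound for
large $n$ is due to Magyar and Martin \cite{MM} when $k=3$, to Martin and Szemer\'edi \cite{MS}
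when $k=4$, and to Keevash and Mycroft \cite{KM} in general. Before these results, Johansson
\cite{Johansson} had shown that $2n/3+\sqrt n$ suffices for triangles. His paper records a
conjecture of H\"aggkvist for longer cycles, a variant of which also appears in \cite{Fischer}.

\begin{conjecture}[H\"aggkvist]
Let $k\ge3$. Every spanning subgraph $G$ of the $n$-blow-up of $C_k$ with
$\delta^*(G)\ge(1+1/k)n/2+1$ has a transversal $C_k$-factor.
\end{conjecture}

A construction in \cite{Johansson} shows that the coefficient of $n$ cannot be lowered.
Ergemlidze and Molla \cite{EM} proved that this coefficient is correct, and our purpose is to
give a simpler proof of their theorem. They state it for $k\ge4$. We include $k=3$, which
needs almost no extra work.

\begin{theorem}[Ergemlidze and Molla]\label{thm:main}
Let $k\ge3$ and $\varepsilon>0$, and let $n$ be sufficiently large in terms of $k$ and
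$\varepsilon$. Then every spanning subgraph $G$ of the $n$-blow-up of $C_k$ with
\begin{equation}\label{eq:degree}
  \delta^*(G)\ge\left(1+\frac1k+\varepsilon\right)\frac n2
\end{equation}
has a transversal $C_k$-factor.
\end{theorem}

Later work has lowered the degree condition for graphs without large holes (see \cite{HNY}),
but the only earlier proof of Theorem~\ref{thm:main} for $k\ge4$ that we know is the one in
\cite{EM}. That proof has three random stages. First, following the method of R\"odl,
Ruci\'nski and Szemer\'edi \cite{RRS}, it counts absorbers on $k^2$ vertices and builds an
absorbing set by random selection and deletion. Second, it splits almost all the other vertices
at random into a sequence of blocks. Third, as it moves along this sequence, it subdivides the
current leftover at random in every round, covers most of it, and checks a degree condition for
the new leftover.

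We keep only the second of these random stages. Two observations make this possible.
\begin{itemize}
\item The leftover of a block can be covered \emph{completely} with help from the next block.
We span it by a few long cycles that wind around the parts, cut these into paths on at most
$k-1$ vertices, and extend each path to a transversal cycle. The only degree information needed
is an upper bound on the number of non-neighbors, which every subset inherits.
\item All that remains at the end then lies in the last block. If the blocks are small, there
are more blocks than triples of vertices in the last one. We can therefore put aside one cycle
for each triple, and these cycles replace the absorbing lemma.
\end{itemize}

From \cite{EM} we take the plan of moving along random blocks, forming paths from perfect
matchings, and closing them with common neighbors in a fresh block. Confining the leftover to a
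small set and preparing a separate absorber for each possibility is an idea from iterative
absorption; see \cite{BGKLMO}. The edge exchange in Lemma~\ref{lem:arcs} is the standard way of
merging cycles in proofs of Hamiltonicity. No result from these papers is used.

\subsection{Notation}
Indices of parts are taken modulo $k$. A set $X\subseteq V(G)$ has \emph{width} $w$ if
$|X\cap V_i|=w$ for every $i\in[k]$; whenever we speak of the width of a set, we mean in
particular that these $k$ numbers are equal. An \emph{arc} is a path in $G$ that has at most one
vertex in each part and misses at least one part. A single vertex is an arc.

We use two standard facts. By Hall's theorem, a bipartite graph with $r$ vertices on each side
and minimum degree at least $r/2$ has a perfect matching. By Hoeffding's inequality
\cite{Hoeffding}, if $Z$ counts the elements of a fixed set that lie in a uniformly random
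$w$-subset of a finite ground set, then
$\Pr(Z\ge \mathbf{E}Z+\lambda)\le e^{-2\lambda^2/w}$ for every $\lambda>0$.

\section{Blocks and Absorbing Cycles}

From now on, $k$, $\varepsilon$, $n$ and $G$ are as in Theorem~\ref{thm:main}, and
\[
  s:=\left\lfloor \frac{n^{1/8}}2\right\rfloor,\qquad r:=s^2,\qquad
  m:=\left\lceil\frac{kr}{k-1}\right\rceil+s .
\]
Blocks will have width about $m$ and leftovers will have width $r$.

\begin{definition}
A set $X\subseteq V(G)$ is \emph{good} if, for each $i\in[k]$, every vertex of
$V_{i-1}\cup V_{i+1}$ has at most $(r-s)/2$ non-neighbors in $X\cap V_i$.
\end{definition}

The condition applies also to vertices outside $X$. Every subset of a good set is good.

\begin{lemma}\label{lem:partition}
For some $t>(m+2)^3$, there is a partition of $V(G)$ into good sets $B_1,\dots,B_t$, each of
width $m+1$ or $m+2$.
\end{lemma}

\begin{proof}
As $n$ is large, $m+2\le 2r\le n^{1/4}/2$. Hence $t:=\lfloor n/(m+1)\rfloor>(m+2)^3$, and we can
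write $n=w_1+\dots+w_t$ with each $w_j\in\{m+1,m+2\}$. Split each $V_i$ uniformly at random into
sets $B_j\cap V_i$ of size $w_j$, for $j\in[t]$.

Fix $i$, $j$ and $v\in V_{i-1}\cup V_{i+1}$, and let $Z$ count the non-neighbors of $v$ in
$B_j\cap V_i$. By \eqref{eq:degree}, and since $\varepsilon r\ge 4s+6$ for large $n$,
\[
  \mathbf{E}Z\le\left(1-\frac1k-\varepsilon\right)\frac{w_j}2
  \le\frac{r+s+3-\varepsilon r}2\le\frac{r-s}2-\frac{\varepsilon r}4 .
\]
As $w_j\le2r$, Hoeffding's inequality gives $\Pr(Z>(r-s)/2)\le e^{-\varepsilon^2r/16}$. There are
at most $2kn^2$ choices of $(i,j,v)$, and $2kn^2e^{-\varepsilon^2r/16}<1$ for large $n$. So with
positive probability every $B_j$ is good.
\end{proof}

We call $B_1,\dots,B_t$ the \emph{blocks}. The rest of the proof is deterministic.

\begin{proposition}\label{prop:extend}
If a good set $Y$ has at least $r$ vertices in each part, then every arc can be extended to a
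transversal cycle by adding vertices of $Y$.
\end{proposition}

\begin{proof}
Choose a vertex of $Y$ in each missing part in turn. It must be adjacent to at most two vertices
that are already present, and these rule out at most $r-s$ candidates.
\end{proof}

\begin{proposition}\label{prop:absorb}
Let $a\in V_1$, $b\in V_{k-1}$ and $v\in V_k$. Every block contains a transversal cycle
$c_1\dots c_k$, with $c_i\in V_i$, such that $c_k$ is adjacent to $a$ and $b$, and $v$ is adjacent
to $c_1$ and $c_{k-1}$.
\end{proposition}

\begin{proof}
Within the block, choose $c_k$ adjacent to $a$ and $b$. Then choose $c_1$ and $c_{k-1}$, each
adjacent to both $c_k$ and $v$; if $k=3$, also require $c_2$ to be adjacent to $c_1$. Each choice
has at most three constraints, which rule out fewer than $3r/2\le m$ candidates. If $k=3$ we are
done. Otherwise, extend the arc $c_{k-1}c_kc_1$ by Proposition~\ref{prop:extend}.
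\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In outline, we put aside the cycles of Proposition~\ref{prop:absorb} and then cover the blocks in
order. When a leftover of width $r$ is split into at most $m$ arcs, extending these arcs takes at
most $m-r$ vertices from each part of the next block. That block therefore keeps width at least
$r$, and the process can continue. The cycles put aside deal with the leftover of the last block.
The following lemma supplies the arcs.

\begin{lemma}\label{lem:arcs}
Every good set $X$ of width $r$ can be partitioned into at most $m$ arcs.
\end{lemma}

\begin{proof}
By Hall's theorem, for each $i\in[k]$ there is a perfect matching $M_i$ between $X\cap V_i$ and
$X\cap V_{i+1}$. Each component of $M_1\cup\dots\cup M_k$ is a cycle that runs through the parts
in cyclic order, possibly several times. Choose the matchings so that the number of components is
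as small as possible.

Let $C$ be a component and let $xy\in M_1$ be an edge of $C$, with $x\in V_1$. Since $X$ is good,
at least $r-(r-s)=s$ of the edges $x'y'\in M_1$, with $x'\in V_1$, satisfy $xy',x'y\in E(G)$. All
of these edges lie in $C$, for otherwise replacing $xy$ and $x'y'$ by $xy'$ and $x'y$ would merge
two components. As $|M_1|=s^2$, there are at most $s$ components.

A component with $\ell$ vertices can be cut into $\lceil\ell/(k-1)\rceil$ arcs. Doing this for
every component gives at most $kr/(k-1)+s\le m$ arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the blocks $B_1,\dots,B_t$ from Lemma~\ref{lem:partition}. We build a family $\mathcal T$ of
disjoint transversal cycles, and call a vertex \emph{uncovered} if it lies in none of them.

\smallskip\noindent\textbf{Step 1: one cycle for each triple.}
There are at most $(m+2)^3\le t-1$ triples $(a,b,v)\in V_1\times V_{k-1}\times V_k$ of vertices of
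$B_t$. Assign them to distinct blocks among $B_1,\dots,B_{t-1}$. For each triple, choose a cycle
$C(a,b,v)$ in its block as in Proposition~\ref{prop:absorb}, and put this cycle in $\mathcal T$.
The uncovered vertices of each block now form a set of width at least $m$.

\smallskip\noindent\textbf{Step 2: covering the blocks in order.}
We perform rounds $j=1,\dots,t$. At the start of round $j$, the blocks before $B_j$ are covered,
the blocks after $B_j$ are as they were after Step~1, and the set $X$ of uncovered vertices of
$B_j$ has width at least $r$. This holds for $j=1$.

While the width of $X$ exceeds $r$, use Proposition~\ref{prop:extend} to extend a vertex of $X$ to
a transversal cycle inside $X$, add this cycle to $\mathcal T$, and delete its vertices from $X$.
Now $X$ has width exactly $r$. If $j=t$, go to Step~3.

If $j<t$, partition $X$ into $p\le m$ arcs by Lemma~\ref{lem:arcs}. For each $i$, exactly $r$ of
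these arcs meet $V_i$, so exactly $p-r$ of them miss $V_i$. Extend the arcs one at a time to
transversal cycles, using uncovered vertices of $B_{j+1}$, and add the cycles to $\mathcal T$.
Throughout, $B_{j+1}$ has at least $m-(p-r)\ge r$ uncovered vertices in each part, so
Proposition~\ref{prop:extend} always applies. Afterwards $B_j$ is covered, and $B_{j+1}$ has lost
exactly $p-r$ vertices from each part. Its uncovered vertices thus form a set of width at least
$r$, as round $j+1$ requires.

\smallskip\noindent\textbf{Step 3: the last block.}
The uncovered vertices of $G$ now form a good set $X\subseteq B_t$ of width $r$. By Hall's theorem
there are perfect matchings between $X\cap V_i$ and $X\cap V_{i+1}$ for $1\le i\le k-2$. Their
union consists of $r$ disjoint paths from $V_1$ to $V_{k-1}$ that cover $X\setminus V_k$. Pair
these paths arbitrarily with the $r$ vertices of $X\cap V_k$.

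Suppose that the path $P$, from $a\in V_1$ to $b\in V_{k-1}$, is paired with $v$. Replace the
cycle $C(a,b,v)=c_1\dots c_k$ in $\mathcal T$ by the two transversal cycles
\[
  Pc_k\qquad\text{and}\qquad c_1\dots c_{k-1}v .
\]
Different pairs give different triples, and hence use different cycles from Step~1. After these
$r$ replacements, $\mathcal T$ is a transversal $C_k$-factor of $G$.
\end{proof}

\begin{remark}
The proof also gives an explicit bound: for all $k\ge3$ and all $n$, the condition
\[
  \delta^*(G)\ge\left(1+\frac1k\right)\frac n2+8n^{7/8}\sqrt{\ln(kn)}
\]
forces a transversal $C_k$-factor. Indeed, we needed $n$ to be large only to ensure that
$s\ge4$ (which gives $m+2\le2r$), that $\varepsilon r\ge4s+6$, and that
$2kn^2e^{-\varepsilon^2r/16}<1$. Take $\varepsilon=16n^{-1/8}\sqrt{\ln(kn)}$. Since
$\delta^*(G)\le n$, we have $\varepsilon<1$, and so $n^{1/8}>16$. Hence $s\ge 7n^{1/8}/16>7$ and
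$\varepsilon s\ge7\sqrt{\ln(kn)}$, and the three inequalities follow.
\end{remark}

\end{document}
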